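# Efficient preparation of extended resonating valence bond states along a uniformly gapped path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonating valence bond (RVB) states with $s$- and $d$-wave symmetry have been created on four-site plaquettes. Their many-body versions are Gutzwiller projections of free-fermion states, and imposing the projection by postselection or amplitude amplification takes exponential time. Here we prove that a partially projected Slater determinant has a parent Hamiltonian with gap at least 1, for every lattice and every strength of the projection. As a result, the fully projected, half-filled $d$-wave RVB state on $N$ sites can be prepared with $\tilde O(N^{5/2})$ gates. The nearest-neighbor $s$-wave RVB state on any planar bipartite lattice takes $\tilde O(N^{7/2})$ gates after a one-time polynomial calibration. Both costs are polylogarithmic in the inverse error. The same path can be followed with polynomially many tunneling and interaction pulses in an optical superlattice.

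---

A valence bond is a pair of spins in a singlet, and resonance is the coherent superposition of different pairings [1]. Anderson proposed that an entire lattice can resonate in this way [2]. He later wrote such states as free-fermion wave functions from which all doubly occupied sites are removed, an operation known as Gutzwiller projection [2,3]. The projection is not unitary, and the part of the wave function that survives it typically has a weight $z$ that is exponentially small in the number of sites $N$.

With ultracold atoms, Nascimbène *et al.* created $s$- and $d$-wave RVB states on isolated plaquettes [4], and Karch *et al.* have since reported spin-liquid regions of about 100 sites in a U(1) gauge theory [5]. Quantum algorithms for projected states use of order $1/z$ repetitions [6] or $1/\sqrt z$ rounds of amplitude amplification [7]. Two recent results come closest to ours. Chen and Liu approximate mixed discriminants classically, with an unoptimized cost of $\tilde O(N^{13}/\epsilon^2)$ for weights of simply exponential range [8]. The spin marginals of a projected half-filled Slater determinant are such quantities, so polynomial-time preparation by amplitude loading [9] is implicit in their work. Petrica showed that every partially projected Gaussian state has a parent Hamiltonian whose gap obeys a size-independent bound $\gamma(g)>0$, where $g$ is the projection parameter [10].

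In this work we obtain, for Slater determinants, the optimal bound $\gamma(g)=1$. We use it to prepare fully projected states at a cost that is a low power of $N$ and polylogarithmic in $1/\epsilon$. Our outline is to soften the constraint, prove a Bochner inequality, and tune external fields by stochastic gradient descent. Chen and Liu use this outline for classical Markov chains [8]. The new ingredient is an operator identity for the fermions themselves, which holds for arbitrary complex amplitudes.

Let us consider $n\le N$ spin-$\frac12$ fermions on $N\geq2$ sites, with modes $a=(x,\sigma)$. We write $n_x=n_{x\uparrow}+n_{x\downarrow}$, $D_x=n_{x\uparrow}n_{x\downarrow}$ and $D=\sum_xD_x$. Let $|\Phi\rangle$ be a normalized Slater determinant whose orthonormal orbitals are the columns of a $2N\times n$ matrix $V$, and set $Q=1-VV^\dagger$. The partially and fully projected states are the unit vectors

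$$
|\Psi_g\rangle\propto g^{D}|\Phi\rangle\quad(0<g\le1),\qquad |\Psi_0\rangle\propto P|\Phi\rangle ,\tag{1}
$$

where $P$ projects onto $D=0$ and $z=\|P\Phi\|^2>0$.

This family contains both kinds of RVB state. Take two sublattices $A$ and $B$ of equal size, and occupy the orbitals $c^\dagger_{i\sigma}+\sum_{j\in B}K_{ij}c^\dagger_{j\sigma}$ for all $i\in A$ and both spins. Then (Appendix A.I)

$$
|\Psi_0\rangle\propto\sum_{\pi:A\to B}\operatorname{sgn}\pi\,\prod_{i\in A}K_{i\pi(i)}\ \bigotimes_{i\in A}\big(|\!\uparrow_i\downarrow_{\pi(i)}\rangle-|\!\downarrow_i\uparrow_{\pi(i)}\rangle\big),\tag{2}
$$

where $\pi$ runs over bijections. On a planar bipartite graph, the edges can be given signs $K_{ij}=\pm1$ such that all dimer coverings have the same coefficient [11]. This yields the nearest-neighbor $s$-wave RVB state, whose fermionic form goes back to Read and Chakraborty [12]. On a single plaquette it is the state $|\Phi_+\rangle$ of Ref. [4], while $K_{ij}\equiv1$ gives $|\Phi_-\rangle$. The extended $d$-wave RVB state is the projected half-filled square-lattice BCS state with nearest-neighbor hopping and $d$-wave pairing. It equals the projected ground state of nearest-neighbor hopping in a staggered flux [13], so it also has the form (1).

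To construct a parent Hamiltonian, we dress the fermion operators as in Ref. [10], but keep only the annihilators of the empty orbitals:

$$
\tilde c_{x\sigma}=g^{D}c_{x\sigma}g^{-D}=g^{-n_{x\bar\sigma}}c_{x\sigma},\qquad
H_g=\sum_{a,b}Q_{ab}\,\tilde c_a^\dagger\tilde c_b .\tag{3}
$$

Here $\bar\sigma$ is the spin opposite to $\sigma$. This is a Hubbard model with density-dependent tunneling. Its norm on the $n$-particle space is at most $n/g^2$.

**Theorem 1.** *For every Slater determinant and every $0<g\le1$, the spectrum of $H_g$ lies in $\{0\}\cup[1,\infty)$. Its only zero-energy state with $n$ particles is $|\Psi_g\rangle$.*

To prove this, write $Q=WW^\dagger$ with $W^\dagger W=1$ and set $b_k=\sum_a\overline{W}_{ak}\tilde c_a$, so that $H_g=\sum_kb_k^\dagger b_k$. The $b_k$ are the annihilators of the empty orbitals, conjugated by $g^D$. They therefore anticommute with each other, and their common kernel with $n$ particles is spanned by $g^D|\Phi\rangle$.

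Dressed operators on different sites anticommute. On a single site, $\tilde c_\sigma=c_\sigma[1+(g^{-1}-1)D_x]$ and $c_\tau^\dagger c_\sigma D_x=\delta_{\sigma\tau}D_x$, which gives

$$
\{\tilde c_\sigma,\tilde c_\tau^\dagger\}=\delta_{\sigma\tau}+(g^{-2}-1)\big(\delta_{\sigma\tau}D_x+c_\sigma D_xc_\tau^\dagger\big).\tag{4}
$$

For any vector $\psi$, put $\xi_a=\sum_kW_{ak}b_k\psi$, so that $\sum_a\|\xi_a\|^2=\langle\psi|H_g|\psi\rangle$. Inserting $b_kb_l^\dagger=\{b_k,b_l^\dagger\}-b_l^\dagger b_k$ into $H_g^2$ and using $b_kb_l=-b_lb_k$, we find

$$
\langle\psi|H_g^2|\psi\rangle=\sum_{a,b}\langle\xi_a|\{\tilde c_a,\tilde c_b^\dagger\}|\xi_b\rangle+\sum_{k,l}\|b_kb_l\psi\|^2 .
$$

With Eq. (4) this becomes a sum of squares:

$$
\langle\psi|H_g^2-H_g|\psi\rangle=\sum_{k,l}\|b_kb_l\psi\|^2+(g^{-2}-1)\sum_x\Big[\sum_\sigma\|D_x\xi_{x\sigma}\|^2+\Big\|D_x\sum_\sigma c^\dagger_{x\sigma}\xi_{x\sigma}\Big\|^2\Big].\tag{5}
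$$

Every eigenvalue $E\geq0$ thus satisfies $E^2\ge E$, which proves the theorem. ∎

The constant 1 is optimal at every $g$. For two atoms in the bonding orbital of a double well, the triplet states have energy exactly 1. The gap also provides a fidelity witness, since any $n$-particle density matrix $\rho$ obeys $1-\langle\Psi_g|\rho|\Psi_g\rangle\le\operatorname{Tr}\rho H_g$.

In order to create $|\Psi_0\rangle$, we start from $|\Phi\rangle$ and lower $g$ in steps. We can stop at a finite value $g_*$, because finding $D=0$ in any $|\Psi_g\rangle$ leaves exactly $|\Psi_0\rangle$. Let $s(g)$ be the probability of that outcome. We count the cost in *calls* to a circuit that encodes a square root of $H_g$ (Appendix A.III). A call takes $O(N^2)$ one- and two-qubit gates. It takes $\tilde O(N)$ gates if $Q$ is translation invariant with a bounded unit cell. The symbol $\tilde O$ hides powers of $\log(N/\epsilon g_*)$, and of $\log L$ in Theorem 3.

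**Theorem 2.** *If $s(g_*)\ge\frac12$, then $|\Psi_0\rangle$ can be prepared within trace distance $\epsilon$ using $\tilde O(\sqrt N/g_*)$ calls, plus $\tilde O(N^2)$ gates for the free-fermion input.*

It remains to find a value of $g_*$ that is not exponentially small. Let $p_{xm}$ be the probability that site $x$ holds $m$ atoms in $|\Psi_g\rangle$. We show in Appendix A.II that

$$
4\,p_{x0}\,p_{x2}\le g^2 .\tag{6}
$$

If every site has mean density $1-\delta$ with $\delta\ge0$, then $p_{x0}=p_{x2}+\delta$. Hence $p_{x2}\le g/2$, and also $p_{x2}\le g^2/4\delta$ when $\delta>0$. Since $s\ge1-\sum_xp_{x2}$, we can take $g_*=1/N$ at half filling and $g_*=\sqrt{2\delta/N}$ at hole density $\delta>0$.

The density is uniform at every $g$ in two common cases, which we call *homogeneous* (Appendix A.II). In the first, all sites are equivalent by symmetry. In the second, $|\Phi\rangle$ is the half-filled ground state of a bipartite hopping Hamiltonian without zero modes. The second case includes the $d$-wave RVB state, for boundary conditions that avoid the nodes.

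The determinant behind the $s$-wave state is not homogeneous in general. At half filling, however, we may replace $|\Phi\rangle$ by

$$
|\Phi_\theta\rangle\propto\exp\Big(\tfrac12\sum_x\theta_xn_x\Big)|\Phi\rangle ,
$$

which is again a Slater determinant and has the same projection. Suitable site weights $\theta_x$ are found by feedback. We prepare the partially projected state and image the atom numbers. We then lower $\theta_x$ by $\frac14$ on each doubly occupied site and raise it by $\frac14$ on each empty site.

**Theorem 3.** *Let $n=N$ and $L\ge\max\{1,\ln(1/z)\}$. With probability at least $1-\epsilon$, a calibration using $\tilde O(NL)$ images and $\tilde O(N^3L)$ calls returns weights $\theta$ such that $|\Phi_\theta\rangle$ satisfies $s(g_*)\ge\frac12$ at $g_*=1/(8N)$.*

The calibration is needed only once. For the $s$-wave state on a graph of maximum degree $\Delta$ that has a dimer covering, we can take $L=N\ln(1+\Delta)$ (Appendix A.I). The resulting gate counts, apart from polynomial classical processing, are as follows.

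| Projected Slater determinant | Gates per copy | Calibration gates |
|---|---|---|
| Homogeneous, translation invariant, half filled (e.g. $d$-wave RVB) | $\tilde O(N^{5/2})$ | none |
| Homogeneous, translation invariant, hole density $\delta$ (e.g. doped Fermi sea) | $\tilde O(N^2/\sqrt\delta)$ | none |
| Arbitrary, half filled (e.g. $s$-wave RVB) | $\tilde O(N^{7/2})$ | $\tilde O(N^5L)$ |

These counts refer to a digital quantum computer. For spin-independent orbitals, the path can also be followed directly with fermionic atoms in a superlattice with site-resolved control. Once $g_*$ and $\theta$ are fixed, a sequence of $\mathrm{poly}(N,1/g_*,1/\epsilon)$ tunneling, potential and on-site interaction pulses suffices, without ancillas or measurements (Appendix A.V).

In conclusion, the Gutzwiller path of every Slater determinant is uniformly gapped. This gives efficient preparation of $s$- and $d$-wave RVB states of any size, and of all spin liquids obtained by projecting a half-filled band. The results are theoretical and assume noiseless operations. They do not cover paired states that cannot be rewritten in the form (1). We therefore make no claim for the doped $d$-wave BCS state of Ref. [7], or for nearest-neighbor RVB states on the triangular and kagome lattices.

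## Appendix

### A.I. Valence bond expansion

Put $d^\dagger_{i\sigma}=\sum_jK_{ij}c^\dagger_{j\sigma}$. The unnormalized determinant is

$$
\prod_{i\in A}(c^\dagger_{i\uparrow}+d^\dagger_{i\uparrow})(c^\dagger_{i\downarrow}+d^\dagger_{i\downarrow})|0\rangle .
$$

It has $N$ particles, so $D=0$ means one particle per site. Single occupancy of $i$ selects the terms $c^\dagger_{i\uparrow}d^\dagger_{i\downarrow}-c^\dagger_{i\downarrow}d^\dagger_{i\uparrow}$ from the $i$th factor. Single occupancy of $B$ then forces the partners $j=\pi(i)$ to form a bijection. Bringing the creation operators into a fixed site order produces $\operatorname{sgn}\pi$, which gives Eq. (2).

For the signed adjacency matrix of the $s$-wave state, the Néel configuration has amplitude $\pm\det K$. Its modulus is the number of dimer coverings, so it is at least 1. The squared norm before projection is $\det(1+KK^\dagger)^2$, which is at most $(1+\Delta)^N$ by Hadamard's inequality. Hence $z\ge(1+\Delta)^{-N}$.

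### A.II. Charge statistics

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane $\mathbb H$. We use two standard results [14].

1. Grace–Walsh–Szegő: if $a_0+a_1t+a_2t^2$ has no zero in $\mathbb H$, then its polarization $a_0+a_1(u+u')/2+a_2uu'$ has no zero in $\mathbb H^2$.
2. A distribution of bits with a stable generating polynomial is negatively associated. That is, increasing functions of disjoint sets of bits have nonpositive covariance.

Related zero-freeness arguments for projected states appear in Ref. [10].

Allow site-dependent factors $0<g_x\le1$ and define

$$
f(t)=\langle\Phi|\prod_xg_x^{2D_x}t_x^{n_x}|\Phi\rangle .
$$

If all $g_x=1$, the Cauchy–Binet formula gives $f=\det(V^\dagger TV)$, where $T$ is diagonal with entry $t_x$ on both modes of site $x$. For $t\in\mathbb H^N$ the matrix $V^\dagger TV$ has positive definite imaginary part, so $f$ is stable.

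Switching on $g_x$ multiplies the coefficient of $t_x^2$ by $g_x^2$. This is the same as polarizing in $t_x$ and substituting $u,u'=(1\pm\sqrt{1-g_x^2})\,t_x$. Both values lie in $\mathbb H$, so $f$ remains stable by result 1.

Polarizing every variable of $f$ gives a stable distribution of $2N$ bits whose sums on each site are distributed as the $n_x$. By result 2, the $n_x$ are negatively associated in $|\Psi_g\rangle$. Write $d(g)=\langle D\rangle$. Since $D_x$ is an increasing function of $n_x$,

$$
\operatorname{Var}D\le\sum_x\operatorname{Var}D_x\le\min\{d,N/4\},\qquad 1-d\le s\le\prod_x(1-p_{x2})\le e^{-d}.\tag{A.1}
$$

To obtain Eq. (6), set $g_x=1$ on one site and $g_y=g$ on all others, and let $t_y\to1$ for $y\ne x$. The limit is proportional to $p_{x0}+p_{x1}t+g^{-2}p_{x2}t^2$. By Hurwitz's theorem it has no zero in $\mathbb H$, so its roots are real. Therefore $4p_{x0}p_{x2}\le g^2p_{x1}^2\le g^2$.

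We now check the two homogeneous cases. If a transitive group of site permutations preserves the distribution of $(n_x)$ in $|\Phi\rangle$, it also preserves the distribution weighted by $g^{2D}$. The density is then uniform.

For bipartite hopping without zero modes, the sublattice sign matrix $\Sigma$ maps occupied orbitals onto empty ones, so $(V,\Sigma V)$ is unitary. Complementary minors of a unitary matrix have equal modulus. Thus $|\det V_S|=|\det V_{S^c}|$ for every set $S$ of $N$ modes, and the distribution is invariant under $n_x\to2-n_x$. At half filling this map preserves $D$, so $\langle n_x\rangle=1$ for every $g$.

### A.III. Sweep sequence

The sweep combines state generation along a path with spectral gap amplification [15]. Introduce a register holding a mode index, and define

$$
\mathcal A_g=\sum_{a,b}Q_{ab}\,|a\rangle\otimes\tilde c_b,\qquad \mathcal A_g^\dagger \mathcal A_g=H_g .
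$$

A *call* is one use of the following circuit or its inverse. The circuit applies $\mathcal A_g/\alpha$, with $\alpha=\sqrt{2N}/g$, in the subspace where its flag qubits read zero.

1. Prepare the uniform superposition of the $2N$ indices $b$.
2. Controlled on $b$, apply the contraction $g\tilde c_b$. To do so, raise a flag if mode $b$ is empty, and apply the unitary $c_b+c_b^\dagger$. If the opposite-spin mode is empty, rotate a second flag so that it stays zero with amplitude $g$. In the Jordan–Wigner encoding this takes $\tilde O(N)$ gates.
3. Apply $Q$ to the index register by rotating to its eigenbasis, flagging the occupied orbitals, and rotating back.

The rotation in step 3 has dimension $2N$ and takes $O(N^2)$ gates. With translation invariance, it is a Fourier transform followed by a momentum-controlled rotation of bounded dimension, and takes $\tilde O(N)$ gates.

We use three published tools.

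- A Slater determinant can be prepared with $O(N^2)$ rotations of neighboring modes [16].
- Suppose the singular values of $\mathcal A/\alpha$ lie in $\{0\}\cup[1/\alpha,1]$. Then any phase can be applied to $\ker\mathcal A$, with error $\eta$, using $O(\alpha\log(1/\eta))$ calls [17].
- If two states have overlap at least $\frac12$, then $O(\log(1/\eta))$ phase operations on the two states convert one into the other with error $\eta$ [18].

By Theorem 1, the second tool applies a phase to $|\Psi_g\rangle$ and to no other $n$-particle state. A step from $|\Psi_{g'}\rangle$ down to $|\Psi_g\rangle$ therefore costs $\tilde O(\sqrt N/g)$ calls, provided their overlap is at least $\frac12$.

To choose the steps, note that $\partial|\Psi_g\rangle/\partial\ln g=(D-d)|\Psi_g\rangle$. The angle between two states on the path is thus at most $\int\sqrt{\operatorname{Var}D}\;\mathrm d\ln g$. By Eq. (A.1),

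$$
\frac{\partial d}{\partial\ln g}=2\operatorname{Var}D\le2d,
$$

and $s(g_*)\ge\frac12$ implies $d(g_*)\le\ln2<1$. For $g\ge g_*$ we obtain $d(g)\le(g/g_*)^2$, and so

$$
\sqrt{\operatorname{Var}D}\le\min\{g/g_*,\ \sqrt N/2\}.\tag{A.2}
$$

Define $g_0=g_*$ and $g_{j+1}=\min\{1,\ g_j+\max(g_*,g_j/\sqrt N)\}$, stopping at 1. By Eq. (A.2), consecutive states are separated by an angle of at most 1. Their overlap is at least $\cos1>\frac12$.

The values $g_j\le\sqrt N g_*$ form an arithmetic progression and contribute $O(\log N)/g_*$ to $\sum_j1/g_j$. The larger values grow by the factor $1+N^{-1/2}$ and contribute $O(1)/g_*$. Sweeping from $g=1$ down to $g_*$ therefore takes $\tilde O(\sqrt N/g_*)$ calls.

We then measure whether $D=0$ and restart on failure, making at most $\lceil\log_2(2/\epsilon)\rceil$ attempts. The ideal procedure fails with probability at most $\epsilon/2$. Choosing each subroutine error as $\epsilon$ divided by a sufficiently large multiple of the number of subroutines costs only logarithmic factors. This proves Theorem 2. ∎

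Without any assumption on $s(g_*)$, the bound $\sqrt N/2$ in Eq. (A.2) still holds. The purely geometric schedule $g_{j+1}=\min\{1,(1+N^{-1/2})g_j\}$ then prepares $|\Psi_{g_*}\rangle$ with $\tilde O(N/g_*)$ calls.

### A.IV. Calibration of the site weights

Let $n=N$, $g=1/(8N)$ and $q_x=n_x-1$, so that $\sum_xq_x=0$. Define

$$
F(\theta)=\ln\langle\Phi|g^{2D}e^{\theta\cdot q}|\Phi\rangle .
$$

Then $F(0)\le0$. Also $F(\theta)\ge\ln z\geq-L$, because $q=0$ whenever $D=0$. All averages below refer to the normalized state $g^D|\Phi_\theta\rangle$, to which Appendix A.II applies. Set

$$
m_x=\langle q_x\rangle=p_{x2}-p_{x0}=\partial_xF,\qquad w_x=\langle q_x^2\rangle=p_{x2}+p_{x0}.
$$

Consider the segment $\theta+tv$ with $0\le t\le1$ and $|v_x|\le\frac14$. Along it,

$$
\frac{\mathrm dp_{x2}}{\mathrm dt}=\sum_{y\ne x}(v_y-v_x)\operatorname{Cov}(D_x,q_y).
$$

These covariances are nonpositive. They sum to $-\operatorname{Cov}(D_x,q_x)=-p_{x2}(1-m_x)\ge-2p_{x2}$. Since $|v_y-v_x|\le\frac12$, it follows that $|\mathrm dp_{x2}/\mathrm dt|\le p_{x2}$. The same argument with reversed signs applies to $p_{x0}$. Thus $w_x$ grows by at most a factor $e$ along the segment.

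The covariance matrix of $q$ has nonpositive off-diagonal entries and zero row sums. Hence

$$
\frac{\mathrm d^2F}{\mathrm dt^2}=\sum_{x<y}|\operatorname{Cov}(q_x,q_y)|(v_x-v_y)^2\le2\sum_xv_x^2\operatorname{Var}q_x\le2e\sum_xv_x^2\,w_x(\theta),
$$

and Taylor's theorem gives $F(\theta+v)\le F(\theta)+m\cdot v+e\sum_xv_x^2w_x$.

The feedback rule is $v=-q'/4$, where $q'$ is the imaged configuration. Averaging over $q'$ yields

$$
\mathbb E\,\Delta F\le-\frac14\sum_xm_x^2+\frac e{16}\sum_xw_x^2 .
$$

Equation (6) gives $m_x^2=w_x^2-4p_{x0}p_{x2}\ge w_x^2-g^2$. Moreover $\sum_xw_x=2d$, so $\sum_xw_x^2\ge4d^2/N$. Using $1-e/4>0.32$, we arrive at

$$
\mathbb E\,\Delta F\le-\frac{0.32\,d^2}{N}+\frac1{256N}.\tag{A.3}
$$

Start from $\theta=0$ and run $M=\lceil256NL\rceil$ rounds. The total decrease of $F$ is at most $L$. Summing Eq. (A.3), with $d_r$ the value of $d$ in round $r$, gives

$$
\frac1M\sum_{r=0}^{M-1}\mathbb E\,d_r^2\le\frac1{0.32}\Big(\frac{NL}M+\frac1{256}\Big)<\frac1{32}.
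$$

By Markov's inequality, the weights from a uniformly random round have $d\le\frac14$, and hence $s\ge\frac34$, with probability at least $\frac12$.

Produce $O(\log(1/\epsilon))$ independent candidates in this way. Estimate $s$ for each from $O(\log(1/\epsilon))$ further images, and accept one whose estimate is at least $\frac58$. By Hoeffding's inequality, with probability at least $1-\epsilon/2$ some candidate is accepted and every accepted candidate has $s\ge\frac12$.

Each image costs $\tilde O(N/g)=\tilde O(N^2)$ calls, by the last paragraph of Appendix A.III. We prepare the imaged states accurately enough that their errors sum to at most $\epsilon/2$. This proves Theorem 3. ∎

### A.V. Superlattice pulses

For spin-independent orbitals and $G=1/g$, Eq. (3) reads

$$
H_g=\sum_{x\ne y,\sigma}Q_{xy}\,G^{\,n_{x\bar\sigma}+n_{y\bar\sigma}}c^\dagger_{x\sigma}c_{y\sigma}+\sum_xQ_{xx}\big[n_x+2(G^2-1)D_x\big].\tag{A.4}
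$$

The interaction pulse $R_x=e^{i\pi D_x}$ satisfies $R_xc_{x\sigma}R_x=(-1)^{n_{x\bar\sigma}}c_{x\sigma}$. Put $\beta_0=(1+G)/2$ and $\beta_1=(1-G)/2$, so that $G^\nu=\beta_0+\beta_1(-1)^\nu$ for $\nu=0,1$. The tunneling between $x$ and $y$ in Eq. (A.4) is then

$$
\sum_{r,r'\in\{0,1\}}\beta_r\beta_{r'}\,R_x^rR_y^{r'}\Big(\sum_\sigma Q_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\Big)R_x^rR_y^{r'} .
$$

Each summand generates an ordinary tunneling pulse placed between interaction pulses. Its phase is set by potential pulses. Distant sites are brought together by $O(N)$ noninteracting pulses that exchange neighboring wells. The initial determinant is obtained from $n/2$ doubly occupied wells by pulses of the same kind [16].

The ratio $(1-s)/s$ is a polynomial in $g^2$ with nonnegative coefficients and no constant term. If $s(g_*)\ge\frac12$, then $1-s(g)\le(g/g_*)^2$ for $g\le g_*$. At $g=\epsilon g_*$, the state $|\Psi_g\rangle$ is therefore within trace distance $\epsilon$ of $|\Psi_0\rangle$.

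Ramp $G$ linearly from 1 to $G_f=1/(\epsilon g_*)$ in a time $\tau$. For a nondegenerate ground state with gap at least 1, the adiabatic error is

$$
O\Big(\tau^{-1}\max\big(\|H'\|+\|H''\|+\|H'\|^2\big)\Big),
$$

where primes denote derivatives with respect to the elapsed fraction of the ramp [19]. Equation (A.4) is quadratic in $G$ and has $O(N^2)$ terms, so both derivatives are $O(N^2G_f^2)$. A time $\tau$ polynomial in $N$, $G_f$ and $1/\epsilon$ thus gives error $\epsilon$. A first-order product formula over the $O(N^2)$ pulse generators reproduces this evolution within $\epsilon$ using polynomially many pulses. The total error is at most $3\epsilon$.

## References

[1] L. Pauling, J. Am. Chem. Soc. **53**, 1367 (1931).

[2] P. W. Anderson, Mater. Res. Bull. **8**, 153 (1973); Science **235**, 1196 (1987).

[3] M. C. Gutzwiller, Phys. Rev. Lett. **10**, 159 (1963).

[4] S. Nascimbène, Y.-A. Chen, M. Atala, M. Aidelsburger, S. Trotzky, B. Paredes, and I. Bloch, Phys. Rev. Lett. **108**, 205301 (2012).

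[5] S. Karch *et al.*, arXiv:2604.24744.

[6] B. Murta and J. Fernández-Rossier, arXiv:2103.15445; K. Seki, Y. Otsuka, and S. Yunoki, arXiv:2201.11381.

[7] B. Kang, H. Kwon, V. W. Scarola, and K. Park, arXiv:2606.06919.

[8] X. Chen and K. Liu, arXiv:2610.06724. See also OpenAI, *Approximate counting of common bases of two matroids*, preprint (2026).

[9] L. Grover and T. Rudolph, arXiv:quant-ph/0208112.

[10] G. Petrica, arXiv:2612.24724. For Slater determinants, the Hamiltonian used there is $H_g$ plus its particle–hole counterpart, and Theorem 1 applies to each term. That paper also refers to a companion study of algorithmic questions, which we have not seen.

[11] P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963).

[12] N. Read and B. Chakraborty, Phys. Rev. B **40**, 7133 (1989).

[13] I. Affleck, Z. Zou, T. Hsu, and P. W. Anderson, Phys. Rev. B **38**, 745 (1988); F. C. Zhang, C. Gros, T. M. Rice, and H. Shiba, Supercond. Sci. Technol. **1**, 36 (1988).

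[14] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[15] D. Aharonov and A. Ta-Shma, Proc. 35th ACM STOC, 20 (2003); R. D. Somma and S. Boixo, SIAM J. Comput. **42**, 593 (2013).

[16] I. D. Kivlichan *et al.*, Phys. Rev. Lett. **120**, 110501 (2018).

[17] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, Proc. 51st ACM STOC, 193 (2019).

[18] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).

[19] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
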